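\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\1}{\mathbf 1}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Ok}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[On Lejeune-Jalabert's differential form]
{On Lejeune-Jalabert's differential form for arbitrary Artinian monomial ideals}
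\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wulcan computed the differential form in Lejeune-Jalabert's representation of the fundamental class for the Scarf resolution of a generic Artinian monomial ideal: its coefficients are the volumes of the pieces of certain partitions of the staircase. We show that every Artinian monomial ideal has a resolution of minimal length for which the same formula holds. For the minimal resolution we prove the formula for a class of ideals containing the generic and the cogeneric ones, and we show that it can fail, even when the hull resolution is minimal. We also describe the form for an arbitrary multigraded resolution in terms of partitions of unity on the staircase, and we determine which partitions of unity occur.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak a$ be an Artinian ideal in the ring $\Ok_0$ of holomorphic germs at $0\in\C^n$, and let
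\begin{equation}\label{res}
0\to E_n\stackrel{\varphi_n}{\longrightarrow}\cdots
\stackrel{\varphi_2}{\longrightarrow}E_1\stackrel{\varphi_1}{\longrightarrow}E_0
\end{equation}
be a free resolution of $\Ok_0/\mathfrak a$ with $E_0$ of rank one. By a theorem of Lejeune-Jalabert, \cite{LJ}, see also \cite{AL}, the fundamental class of $\mathfrak a$ is a residue of the form $d\varphi=d\varphi_1\wedge\cdots\wedge d\varphi_n$. Here the $\varphi_k$ are regarded as matrices, so that $d\varphi$ depends on a choice of bases. In the formulation of L\"ark\"ang and Wulcan, \cite{LW2}, the theorem reads
\begin{equation}\label{factor}
\frac{1}{n!(-2\pi i)^n}\,d\varphi\wedge R=\dim_\C(\Ok_0/\mathfrak a)\,[0],
\end{equation}
where $R$ is the residue current of \eqref{res} from \cite{AW}. This note is about the entries of $d\varphi$ when the ideal is monomial. We consider separately the $n!$ terms
\[
d_\sigma\varphi=\frac{\partial\varphi_1}{\partial z_{\sigma(1)}}dz_{\sigma(1)}\wedge\cdots\wedge
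\frac{\partial\varphi_n}{\partial z_{\sigma(n)}}dz_{\sigma(n)}
\]
of $d\varphi$, where $\sigma$ is a permutation of $\{1,\dots,n\}$.

We work over $A=\C[z_1,\dots,z_n]$; by flatness the resolutions remain exact over $\Ok_0$. Let $M\subsetneq A$ be an Artinian monomial ideal. Its \emph{staircase} $S\subset\R^n_{>0}$ is the union of the unit cubes $]b,b+\1]$ with $b\in\N^n$ and $z^b\notin M$, where $\1=(1,\dots,1)$. The maximal points of $S$ are its \emph{outer corners}, and the exponents of the minimal generators of $M$ are its \emph{inner corners}. Order $\R^n$ lexicographically by comparing first the coordinate $\sigma(1)$, then $\sigma(2)$, and so on. Let $S_{\sigma,\alpha}$ be the set of $x\in S$ for which $\alpha$ is the largest outer corner, in this order, among those that are $\geq x$. For each $\sigma$ these sets partition $S$.

By a \emph{monomial resolution} we mean a finite $\N^n$-graded free resolution of $A/M$ with $E_0=A$, together with homogeneous bases. We call it \emph{tight} if it has length $n$ and the basis of $E_n$ consists of one element $e_\alpha$ of degree $\alpha$ for each outer corner $\alpha$. The minimal resolution is tight. We always scale $e_\alpha$ so that the corresponding entry of $R$ is $\dbar(1/z_1^{\alpha_1})\wedge\cdots\wedge\dbar(1/z_n^{\alpha_n})$; see Section~\ref{sec:tight} for an algebraic description of this normalization.

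The main theorem of \cite{W} says that if $M$ is generic and \eqref{res} is its Scarf resolution, \cite{BPS,MSY}, then
\begin{equation}\label{vol}
(d_\sigma\varphi)_\alpha=\Vol(S_{\sigma,\alpha})\,z^{\alpha-\1}dz,
\qquad dz=dz_n\wedge\cdots\wedge dz_1 .
\end{equation}
(The sign $\sgn(\alpha)$ in \cite{W} is absorbed by the normalization.) In \cite[Section~6]{W} Wulcan verifies \eqref{vol} for one non-generic ideal and finds that it fails for two resolutions of another. She suggests that it might hold whenever the hull resolution, \cite{BaS}, is minimal, and she asks for a description of $d\varphi$ for general monomial resolutions. The factorization \eqref{factor} has been generalized in \cite{LW2,LW3}, but we know of no further results on the individual entries of $d\varphi$.

Our first theorem removes the genericity assumption.

\begin{thm}\label{main}
Let $M$ be any Artinian monomial ideal in $A$. Then $A/M$ has a tight resolution such that \eqref{vol} holds for all permutations $\sigma$ and all outer corners $\alpha$. If $n\neq3$, the resolution can be chosen so that, in addition, the entries of $\varphi_1$ are the minimal generators of $M$.
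\end{thm}

The resolution is obtained from the minimal one by adding trivial summands and changing bases. In general it is neither minimal nor canonical. The next theorem shows how far one can get with the minimal resolution itself.

A \emph{column} is a non-empty intersection of $S$ with a line parallel to a coordinate axis. It \emph{lies below} $\alpha$ if all its points are $\leq\alpha$. We say that $M$ is \emph{almost generic} if the following holds: whenever a column lies below two distinct outer corners $\alpha,\alpha'$, each hyperplane $\{x_i=c\}$ through $\alpha$ and $\alpha'$ contains at most one inner corner $a$ with $a\leq\alpha$ and $a\le\alpha'$. Generic and cogeneric ideals are almost generic, see Lemma~\ref{generic}.

\begin{thm}\label{minimal}
Let \eqref{res} be the minimal resolution of $A/M$.
\begin{enumerate}
\item[(a)] If $M$ is almost generic, then \eqref{vol} holds for all $\sigma$ and $\alpha$ and every choice of homogeneous bases. For $n\leq3$ the converse is true.
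\item[(b)] If $n=3$, then for every $M$ and every $\sigma$ there are homogeneous bases in which \eqref{vol} holds for this $\sigma$ and all $\alpha$.
\item[(c)] For $n=3$ there is an ideal whose hull resolution is minimal but does not satisfy \eqref{vol}; for this ideal no homogeneous bases work for all $\sigma$ at once. For each $n\geq4$ there are $M$, $\sigma$, $\alpha$ such that \eqref{vol} fails in all homogeneous bases. For each $n\geq5$ there are $M$, $\sigma$, $\alpha$ such that the coefficient of $z^{\alpha-\1}dz$ in $(d_\sigma\varphi)_\alpha$ is negative in all homogeneous bases.
\end{enumerate}
\end{thm}

Part (a) contains Wulcan's theorem, and part (c) disproves her suggestion about hull resolutions. Part (c) also shows that the exception $n=3$ in Theorem~\ref{main} is necessary, since a tight resolution in three variables with $E_1$ of minimal rank is minimal.

In view of the negative coefficients, a description of $d\varphi$ that covers all resolutions cannot use partitions of $S$. It turns out that one should use partitions of unity instead. Write $|e|\in\N^n$ for the degree of a basis element $e$ of a monomial resolution, and define $[e:f]\in\C$ by
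\[
\varphi_ke=\sum_f[e:f]\,z^{|e|-|f|}f .
\]
Let $\eps_\sigma=(-1)^{n(n-1)/2}\sgn\sigma$, so that $dz_{\sigma(1)}\wedge\cdots\wedge dz_{\sigma(n)}=\eps_\sigma dz$. The \emph{weight} of a basis element $e$ of $E_n$ is the function
\begin{equation}\label{weight}
w_{\sigma,e}=\eps_\sigma\sum[e_n:e_{n-1}]\cdots[e_1:e_0]\;\chi_{C(e_0,\dots,e_n)}
\end{equation}
on $\R^n_{>0}$. The sum is over all chains of basis elements $e_k\in E_k$ with $e_n=e$, the letter $\chi$ denotes a characteristic function, and $C(e_0,\dots,e_n)$ is the cuboid
\[
\big\{x \,\big|\, |e_{k-1}|_{\sigma(k)}<x_{\sigma(k)}\leq|e_k|_{\sigma(k)},\ k=1,\dots,n\big\}.
\]
We also need constants $r_e$, which are defined algebraically in Section~\ref{sec:tight} and satisfy
\begin{equation}\label{current}
R_e=r_e\,\dbar\frac1{z_1^{|e|_1}}\wedge\cdots\wedge\dbar\frac1{z_n^{|e|_n}} .
\end{equation}
They are $1$ for a tight resolution, and $\pm1$ for the hull resolution by \cite[Theorem~5.1]{LW}. For tight resolutions we write $w_{\sigma,\alpha}=w_{\sigma,e_\alpha}$.

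\begin{thm}\label{general}
Let \eqref{res} be any monomial resolution of $A/M$ of length $n$. Then
\begin{equation}\label{integral}
(d_\sigma\varphi)_e=\Big(\int w_{\sigma,e}(x)\,dx\Big)z^{|e|-\1}dz,
\end{equation}
and the weights have the following properties.
\begin{enumerate}
\item[(i)] $w_{\sigma,e}(x)=0$ unless $x\leq|e|$.
\item[(ii)] $w_{\sigma,e}$ is constant on each unit cube $]b,b+\1]$ and on each column parallel to the $x_{\sigma(1)}$-axis.
\item[(iii)] $\sum_er_ew_{\sigma,e}=\chi_S$ for each $\sigma$.
\end{enumerate}
Conversely, if $n\geq3$, then every family of functions $w_{\sigma,\alpha}\colon\R^n_{>0}\to\C$, indexed by the permutations and the outer corners, that satisfies \textup{(i)--(iii)} with $|e_\alpha|=\alpha$ and $r_{e_\alpha}=1$ is the family of weights of a tight resolution.
\end{thm}

Integrating (iii) and using \eqref{current}, we get the following for every monomial resolution of length $n$.

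\begin{cor}
$(-2\pi i)^{-n}d_\sigma\varphi\wedge R=\Vol(S)\,[0]=\dim_\C(A/M)\,[0]$.
\end{cor}

The corollary is known: it follows from \eqref{factor} and an argument of Stevens, \cite[Proposition~6.3]{W}. Property (iii) refines it to an identity at each point of $S$. In Theorem~\ref{main}, and in the positive parts of Theorem~\ref{minimal}, we likewise prove the pointwise statement
\begin{equation}\label{pointwise}
w_{\sigma,\alpha}=\chi_{S_{\sigma,\alpha}},
\end{equation}
which gives \eqref{vol} by \eqref{integral}.

The proofs rest on Lemma~\ref{key}, which computes a weight at a point by alternately applying the differential and discarding terms of high degree. The expansion of $d_\sigma\varphi$ over chains appears, for the Scarf complex, in \cite[Section~4.2]{W}. The comparison with a Koszul complex comes from \cite{LJ,LW}, and the way we move a differential to the left through a product is borrowed from Stevens' argument.

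Sections~\ref{sec:stair} and~\ref{sec:tight} collect what we need about staircases and resolutions. The theorems are proved in Section~\ref{sec:proofs}, except for Theorem~\ref{minimal}(c), which consists of the examples in Section~\ref{sec:ex}. In Section~\ref{sec:general} we show that no further module in the resolution can be kept minimal in \eqref{pointwise}, and we discuss longer resolutions and non-Artinian ideals.

\section{Staircases}\label{sec:stair}

We write $x\leq y$ if $x_i\leq y_i$ for all $i$, and $x\prec y$ if $x_i<y_i$ for all $i$. The coordinatewise maximum and minimum are denoted by $x\vee y$ and $x\wedge y$, and $\1_i$ is the $i$th unit vector.

A point $x\succ0$ lies in $S$ if and only if no inner corner is $\prec x$, and if and only if some outer corner is $\geq x$. In particular, if $a$ is an inner corner and $\alpha\geq a$ is an outer corner, then $a_i=\alpha_i$ for some $i$. Also, $z^b\notin M$ whenever $b\prec x\in S$.

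For $x\in S$, let $T_ix$ be the top point of the column through $x$ in direction $i$. If this column lies below an outer corner $\alpha$, then $\alpha_i=(T_ix)_i$.

\begin{lma}\label{greedy}
A point $x\in S$ belongs to $S_{\sigma,\alpha}$ if and only if $\alpha=T_{\sigma(n)}\cdots T_{\sigma(1)}x$.
\end{lma}

\begin{proof}
Since $S$ is closed under decreasing coordinates within $\R^n_{>0}$, the point $T_{\sigma(n)}\cdots T_{\sigma(1)}x$ is the lexicographically largest element of $\{y\in S\mid y\geq x\}$. It is therefore maximal in $S$, and it is the largest outer corner $\geq x$.
\end{proof}

Thus $S_{\sigma,\alpha}$ is a union of unit cubes, and also a union of columns in direction $\sigma(1)$. Hence the functions $\chi_{S_{\sigma,\alpha}}$ satisfy (i)--(iii) in Theorem~\ref{general}.

We recall two definitions from \cite[Section~1]{MSY}. The ideal $M$ is \emph{generic} if for any distinct inner corners $a,a'$ with $a_i=a_i'>0$ for some $i$, there is an inner corner $c\leq a\vee a'$ that is strictly smaller than $a\vee a'$ in each non-zero coordinate of the latter. The Artinian ideal $M$ is \emph{cogeneric} if for any distinct outer corners $\alpha,\alpha'$ with $\alpha_i=\alpha_i'$ for some $i$, there is an outer corner $\beta\succ\alpha\wedge\alpha'$. For $n\leq2$ all monomial ideals are generic.

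\begin{lma}\label{generic}
Generic ideals are almost generic. If $M$ is cogeneric, then no column lies below two outer corners; in particular $M$ is almost generic.
\end{lma}

\begin{proof}
Let $M$ be generic, and suppose that $a,a'\leq\alpha$ are distinct inner corners with $a_i=a_i'=\alpha_i$. Then $c\prec\alpha$, which is impossible. Let $M$ be cogeneric, and suppose that a column in direction $i$ lies below distinct $\alpha,\alpha'$. Then $\alpha_i=\alpha'_i$, so the top of the column is $\prec\beta$, which is also impossible.
\end{proof}

The ideal in \cite[Example~6.1]{W} is cogeneric. For $n\geq3$ the ideal $(z_1,\dots,z_n)^2$ is almost generic, but neither generic nor cogeneric.

\section{Tight resolutions}\label{sec:tight}

Given a monomial resolution, let $V_k$ be the vector space spanned by the basis of $E_k$, so that $V_0=\C$, and let $\delta e=\sum_f[e:f]f$. The complex $(V_\bullet,\delta)$ is the frame of the resolution in the sense of \cite{PV}. An element of $V_k$ has \emph{degree $\leq b$} if it involves only basis elements with $|e|\leq b$. Homogeneous maps between free modules correspond to linear maps of frames that do not increase degrees. In particular, we obtain a new homogeneous basis if we add to a basis element $f$ a combination of other basis elements of degree $\leq|f|$.

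The elements of degree $\leq b$ form a subcomplex, isomorphic to the degree $b$ part of $E_\bullet$. It is therefore exact at $V_k$ for $k\geq1$, and its map $V_1\to V_0$ is zero if and only if $z^b\notin M$. It follows that the basis elements of degree $\leq b$ span a resolution for the ideal generated by the minimal generators of $M$ that divide $z^b$. This resolution is minimal if $E_\bullet$ is, cf.\ \cite{GHP}.

When the entries of $\varphi_1$ are the minimal generators, we identify the basis of $V_1$ with the inner corners $g$; then $\delta g=1$. Recall also that the minimal resolution is a direct summand of the Taylor resolution. Hence the degree of a basis element of its $k$th module is the join of $k$ distinct inner corners.

Assume now that the resolution has length $n$. Choose $N$ such that $J=(z_1^N,\dots,z_n^N)\subset M$, and let $K_\bullet$ be the Koszul complex of $J$, with generators $\kappa_1,\dots,\kappa_n$ of $K_1$. Let $\psi\colon K_\bullet\to E_\bullet$ be a homogeneous morphism of complexes that is the identity on $A$. We use the same letter for the map of frames, and we define the constants $r_e$ by
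\[
r=\psi(\kappa_1\wedge\cdots\wedge\kappa_n)=\sum_er_ee\in V_n .
\]
The comparison formula \cite[Theorem~1.3]{L} states that $R=\psi_nR^K$, where $R^K$ is the residue current of $K_\bullet$. With the sign conventions of \cite{W} this is \eqref{current}. Currents play no role in what follows.

By the standard theory of linkage, \cite{PS}, the transpose of $\psi_n$ induces an isomorphism
\begin{equation}\label{link}
\coker\varphi_n^*=\Ext^n(A/M,A)\longrightarrow(J:M)/J,
\qquad e^*\mapsto r_ez^{N\1-|e|} .
\end{equation}
For a lattice point $\gamma$ with $0\prec\gamma\leq N\1$, the monomial $z^{N\1-\gamma}$ lies in $J:M$ if and only if $\gamma\in S$. Hence
\begin{equation}\label{support}
r_e\neq0\ \text{ and }\ |e|\succ0\quad\Longrightarrow\quad|e|\in S,
\end{equation}
and $(J:M)/J$ is minimally generated by the $z^{N\1-\alpha}$, where $\alpha$ runs over the outer corners. This shows that the minimal resolution is tight, and that $r_{e_\alpha}\neq0$ for each tight resolution. Our normalization is
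\[
r=\sum_\alpha e_\alpha .
\]
Renumbering the variables multiplies $r$ and the signs $\eps_\sigma$ by a common sign. It therefore does not affect the weights of a normalized resolution.

\begin{lma}\label{cobound}
Consider a tight resolution and $\gamma\in\N^n$. Let $\lambda_\alpha\in\C$ satisfy
\begin{equation}\label{lambda}
\lambda_\alpha=0\ \text{ unless }\ \alpha\geq\gamma,\qquad\sum_\alpha\lambda_\alpha=0 .
\end{equation}
Then there is a linear form $h$ on $V_{n-1}$ such that $h(\delta e_\alpha)=\lambda_\alpha$ for all $\alpha$, and $h(f)=0$ for all basis elements $f$ with $|f|\not\geq\gamma$.
\end{lma}

\begin{proof}
The element $\sum\lambda_\alpha z^{\alpha-\gamma}e_\alpha^*$ is homogeneous of degree $-\gamma$ and is mapped to zero by \eqref{link}. It is thus the image under $\varphi_n^*$ of an element $\sum h(f)z^{|f|-\gamma}f^*$ of $E_{n-1}^*$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

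\subsection{Computing $d\varphi$}\label{sec:compute}

The entries of $z_i\,\partial\varphi_k/\partial z_i$ are $[e:f]\,(|e|_i-|f|_i)\,z^{|e|-|f|}$. When we multiply the matrices, each chain contributes the product of the side lengths of its cuboid. This gives \eqref{integral}. Property (i) and the constancy on unit cubes are clear from \eqref{weight}.

Fix $x\succ0$. Let $Q_i$ be the projection of $V_\bullet$ that keeps the basis elements with $|e|_i<x_i$ and kills the others. Since $\delta$ does not increase degrees, $Q_i\delta Q_i=\delta Q_i$. Set
\[
D_i=Q_i\delta(1-Q_i)=Q_i\delta-\delta Q_i .
\]
The matrix of $D_i$ has the entry $[e:f]$ if $|f|_i<x_i\leq|e|_i$, and $0$ otherwise. Therefore
\begin{equation}\label{product}
w_{\sigma,e}(x)=\eps_\sigma D_{\sigma(1)}\cdots D_{\sigma(n)}e .
\end{equation}
Note that $D_iQ_i=0$ and $D_i\delta=-\delta D_i$. Define $\Phi_k\colon V_k\to\C$, depending on $x$ and $\sigma$, by
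\[
\Phi_1=\delta,\qquad\Phi_k=\Phi_{k-1}Q_{\sigma(k)}\delta=\delta Q_{\sigma(2)}\delta\cdots Q_{\sigma(k)}\delta .
\]

\begin{lma}\label{key}
Let $x\in S$, and let $u\in V_k$ be fixed by $Q_{\sigma(j)}$ for all $j>k$. Then
\[
D_{\sigma(1)}\cdots D_{\sigma(k)}u=\Phi_ku .
\]
If $u$ is also fixed by $Q_{\sigma(j)}$ for some $j\leq k$, then $\Phi_ku=0$. In particular,
\begin{equation}\label{truncate}
w_{\sigma,e}(x)=\eps_\sigma\,\delta Q_{\sigma(2)}\delta\cdots Q_{\sigma(n)}\delta e,\qquad x\in S .
\end{equation}
\end{lma}

\begin{proof}
To simplify the notation, let $\sigma=\id$. Moving $\delta$ to the left, we get
\[
D_1\cdots D_ku=D_1\cdots D_{k-1}Q_k\delta u\pm\delta D_1\cdots D_{k-1}Q_ku .
\]
None of the operators increases degrees, and the image of $D_j$ is fixed by $Q_j$. So $D_1\cdots D_{k-1}Q_ku\in V_1$ involves only basis elements of degree $b\prec x$. For such $b$ we have $z^b\notin M$, and thus the last term vanishes. The remaining term is $\delta u$ if $k=1$, and it is $\Phi_{k-1}Q_k\delta u$ by induction if $k>1$.

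If $Q_ju=u$ with $j\leq k$, then $D_{j+1}\cdots D_ku$ is fixed by $Q_j$ and hence killed by $D_j$. Finally, \eqref{truncate} is the case $k=n$ combined with \eqref{product}.
\end{proof}

The right-hand side of \eqref{truncate} does not depend on $x_{\sigma(1)}$, which proves (ii).

To prove (iii), let $\rho_k=\psi(\kappa_{\sigma(1)}\wedge\cdots\wedge\kappa_{\sigma(k)})\in V_k$. The degrees occurring in $\rho_k$ vanish in the coordinates $\sigma(i)$, $i>k$, and
\begin{equation}\label{rho}
\delta\rho_k=(-1)^{k-1}\rho_{k-1}+\sum_{j<k}v_{kj},
\end{equation}
where the degrees occurring in $v_{kj}$ vanish in the coordinates $\sigma(j)$ and $\sigma(i)$, $i>k$. Let $x\in S$. By Lemma~\ref{key}, $\Phi_{k-1}Q_{\sigma(k)}v_{kj}=0$, so that $\Phi_k\rho_k=(-1)^{k-1}\Phi_{k-1}\rho_{k-1}$. Since $\Phi_1\rho_1=1$ and $\rho_n=\sgn(\sigma)r$, we get $\Phi_nr=\eps_\sigma$. By \eqref{truncate} this is (iii) at $x$. Outside $S$ each term in (iii) vanishes, by (i) and \eqref{support}. This proves the first half of Theorem~\ref{general}.

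We record three consequences of (i)--(iii) for tight resolutions.
\begin{enumerate}
\item[(W1)] If $w_{\sigma,\alpha}(x)\neq0$, then $x\in S$ and the column through $x$ in direction $\sigma(1)$ lies below $\alpha$.
\item[(W2)] If $\alpha$ is the only outer corner $\geq x$, then $w_{\sigma,\alpha}(x)=1$.
\item[(W3)] If, for a given $\sigma$, each $w_{\sigma,\alpha}$ vanishes outside $S_{\sigma,\alpha}$, then \eqref{pointwise} holds for this $\sigma$.
\end{enumerate}

\subsection{Moving weight between outer corners}

\begin{lma}\label{move}
Consider a tight resolution, an integer $\ell$ with $1\leq\ell\leq n-2$, a point $p\in\N^n$, and an element $v\in V_\ell$ of degree $\leq p$. Let $i_{\ell+1},\dots,i_n$ be distinct indices, and set $p^\ell=p$ and $p^k=p^{k-1}+\1_{i_k}$. Let $\lambda_\alpha$ satisfy \eqref{lambda} with $\gamma=p^n$. Then there is a tight resolution, with the same modules, bases and maps in homological degrees $<\ell$, whose weights $w'_{\sigma,\alpha}$ at $x\in S$ are as follows. If
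\begin{equation}\label{window}
\sigma(k)=i_k\quad\text{and}\quad p_{i_k}<x_{i_k}\leq p_{i_k}+1
\end{equation}
for all $k>\ell$, then $w'_{\sigma,\alpha}(x)=w_{\sigma,\alpha}(x)+\lambda_\alpha\eps_\sigma\Phi_\ell v$. Otherwise $w'_{\sigma,\alpha}(x)=w_{\sigma,\alpha}(x)$.
\end{lma}

\begin{proof}
We adjoin the following pairs of basis elements, one pair at a time:
\begin{itemize}
\item $\xi_\ell\in V_\ell$ and $\mu\in V_{\ell+1}$ of degree $p$, with $\delta\xi_\ell=\delta v$ and $\delta\mu=\xi_\ell-v$;
\item for $k=\ell+1,\dots,n-1$, elements $\eta_{k-1}\in V_{k-1}$ and $\xi_k\in V_k$ of degree $p^k$, with $\delta\eta_{k-1}=\delta\xi_{k-1}$ and $\delta\xi_k=\xi_{k-1}-\eta_{k-1}$;
\item $\theta\in V_{n-2}$ and $\eta_{n-1}\in V_{n-1}$ of degree $p^n$, with $\delta\theta=0$ and $\delta\eta_{n-1}=\delta\xi_{n-1}-\theta$.
\end{itemize}
At each step we get a complex of graded free modules whose quotient by the previous complex is an isomorphism between two free modules of rank one. So the result is again a resolution of $A/M$. The new elements lie in homological degrees $\ell,\dots,n-1$, and we may keep $\psi$. Hence the resolution is still tight and normalized.

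Let $\zeta=\xi_{n-1}-\eta_{n-1}$. It has degree $\leq p^n$, and $\delta\zeta=\theta$. Take $h$ from Lemma~\ref{cobound}, and replace each old basis element $f$ of $V_{n-1}$ by $f'=f-h(f)\zeta$. This is a homogeneous change of basis. If $\delta e_\alpha=\sum c_ff$, then $\delta e_\alpha=\sum c_ff'+\lambda_\alpha\zeta$. Thus, modulo $\C\zeta$, the new value of $Q_{\sigma(n)}\delta e_\alpha$ is the old value plus $\lambda_\alpha Q_{\sigma(n)}\zeta$.

Since $\theta$ is a basis element with $\delta\theta=0$, and $n-2\geq1$, we have $\Phi_{n-1}\zeta=\Phi_{n-2}Q_{\sigma(n-1)}\theta=0$. So \eqref{truncate} gives
\[
w'_{\sigma,\alpha}(x)-w_{\sigma,\alpha}(x)=\lambda_\alpha\eps_\sigma\,\Phi_{n-1}Q_{\sigma(n)}(\xi_{n-1}-\eta_{n-1}).
\]
Let $\ell<k\leq n$. The degrees of $\xi_{k-1}$ and $\eta_{k-1}$ differ only in the coordinate $i_k$, where they are $p_{i_k}$ and $p_{i_k}+1$. Hence $Q_{\sigma(k)}(\xi_{k-1}-\eta_{k-1})$ equals $\xi_{k-1}$ if \eqref{window} holds for this $k$. Otherwise it equals $0$ or $\xi_{k-1}-\eta_{k-1}$, and both are killed by $\Phi_{k-1}$. Since
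\[
\Phi_k\xi_k=\Phi_{k-1}Q_{\sigma(k)}(\xi_{k-1}-\eta_{k-1})\quad(\ell<k<n),\qquad\Phi_\ell\xi_\ell=\Phi_\ell v,
\]
the lemma follows by descending induction on $k$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{general}]
Start with the minimal resolution. Fix $\sigma$ and $b\in\N^n$ such that $z^b\notin M$ and $z^p\in M$, where $p=b+\1_{\sigma(1)}$. Let $B$ be the union of the columns in direction $\sigma(1)$ that meet $]b,b+\1]$. For each $\sigma$, finitely many such sets $B$ partition $S$.

On $B$, the prescribed function minus the present weight $w_{\sigma,\alpha}$ is a constant $\lambda_\alpha$, by (ii). By (i) and (iii) these constants satisfy \eqref{lambda} with $\gamma=b+\1$. Since $z^p\in M$, there is $v\in V_1$ of degree $\leq p$ with $\delta v=\eps_\sigma$. Lemma~\ref{move}, with $\ell=1$ and $i_k=\sigma(k)$, adds $\lambda_\alpha\chi_B$ to $w_{\sigma,\alpha}$ and leaves the weights of all other permutations unchanged. Repeat this for each pair $(\sigma,B)$.
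\end{proof}

\subsection{Proof of Theorem~\ref{main}}

If $n\leq2$, then $M$ is generic and the theorem is contained in Theorem~\ref{minimal}(a), whose proof below is independent of this subsection. If $n\geq3$, the first statement follows by applying the converse in Theorem~\ref{general} to the functions $\chi_{S_{\sigma,\alpha}}$.

It remains to show that for $n\geq4$ we can keep $\varphi_1$ minimal. We start with the minimal resolution and use Lemma~\ref{move} with $\ell=2$ only. The difficulty is that each application then affects two permutations, which have to be corrected together.

Fix distinct indices $i_3,\dots,i_n$; after renumbering the variables, $i_k=k$. Let $\sigma=\id$, and let $\sigma'$ be the transposition of $1$ and $2$. Fix $b_3,\dots,b_n\in\N$ such that
\[
X=\{x\in S\mid b_k<x_k\leq b_k+1\text{ for }k\geq3\}
\]
is non-empty. It suffices to correct the weights of $\sigma$ and $\sigma'$ on $X$ without making any other change. The effect of Lemma~\ref{move} with $\ell=2$ depends on $v$ only through $\delta v\in V_1$, so the corrections for the finitely many choices of the $i_k$ and $b_k$ can be made one after another.

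Write $\bar x=(x_1,x_2)$. Let $G$ be the set of inner corners $g$ with $g_k\leq b_k$ for all $k\geq3$, and let $Y\subset V_1$ be the space of linear combinations $y$ of elements of $G$ with $\delta y=0$. To $y\in Y$ we attach the pair of functions
\[
L(y)=(\delta Q_2y,\,-\delta Q_1y)
\]
of $x\in X$. For $i=1,2$, let $Y_i\subset Y$ consist of the elements that involve only $g$ with $g_i=0$, and set $Y_0=Y_1+Y_2$. If $y\in Y_1$, then $Q_1y=y$. Moreover $Q_2y=0$, since no inner corner is $\prec x$. By symmetry we conclude that $L(Y_0)=0$.

\smallskip
\emph{The present weights.} In the minimal resolution, set
\[
y_\alpha=\eps_\sigma\,\delta Q_3\delta\cdots Q_n\delta e_\alpha\in Y .
\]
This does not depend on $x\in X$, and $L(y_\alpha)=(w_{\sigma,\alpha},w_{\sigma',\alpha})$ by \eqref{truncate}. It involves only $g$ with $\bar g\leq\bar\alpha$. It vanishes unless $\alpha_k>b_k$ for all $k\geq3$, since otherwise some $Q_k$ acts as the identity, and $\delta^2=0$.

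Let $a^i$ be the inner corner on the $x_i$-axis. We claim that
\begin{equation}\label{sumy}
\sum_\alpha y_\alpha\equiv a^1-a^2\pmod{Y_0}.
\end{equation}
Indeed, put $\Psi_2=\delta$ and $\Psi_k=\Psi_{k-1}Q_k\delta$, so that $\sum y_\alpha=\eps_\sigma\Psi_n\rho_n$. In \eqref{rho}, with $k\geq3$, the element $\Psi_{k-1}Q_kv_{kj}$ lies in $Y_j$ if $j\leq2$. It vanishes if $j\geq3$, since then $Q_j$ acts as the identity. Thus $\Psi_k\rho_k\equiv(-1)^{k-1}\Psi_{k-1}\rho_{k-1}$ modulo $Y_0$. Hence $\sum y_\alpha\equiv-\delta\rho_2=a^1-a^2$.

\smallskip
\emph{The desired weights.} The projection of $X$ to $\R^2$ is the staircase of the ideal generated by the monomials $z^{\bar g}$, $g\in G$. Choose $g^0,\dots,g^s\in G$ so that $\bar g^0,\dots,\bar g^s$ are its inner corners, with decreasing first coordinate. For $j=1,\dots,s$, let
\[
\alpha^j=T_n\cdots T_3\,(\bar g^{j-1}\vee\bar g^j,\,b_3+1,\dots,b_n+1).
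\]
These are distinct outer corners of $S$. By Lemma~\ref{greedy},
\[
S_{\sigma,\alpha^j}\cap X=\{x\in X\mid g_2^{j-1}<x_2\leq g_2^j\},\qquad
S_{\sigma',\alpha^j}\cap X=\{x\in X\mid g_1^{j}<x_1\leq g_1^{j-1}\},
\]
and the remaining sets $S_{\sigma,\alpha}$ and $S_{\sigma',\alpha}$ do not meet $X$. Put $y'_\alpha=g^{j-1}-g^j$ if $\alpha=\alpha^j$, and $y'_\alpha=0$ for the other $\alpha$. Then
\[
L(y'_\alpha)=(\chi_{S_{\sigma,\alpha}},\chi_{S_{\sigma',\alpha}}).
\]
As before, $y'_\alpha$ involves only $g$ with $\bar g\leq\bar\alpha$, and it vanishes unless $\alpha_k>b_k$ for all $k\geq3$. Moreover $\sum y'_\alpha=g^0-g^s\equiv a^1-a^2$ modulo $Y_0$, because $g^0_2=g^s_1=0$. Together with \eqref{sumy} this gives
\begin{equation}\label{diffy}
\sum_\alpha(y'_\alpha-y_\alpha)\in Y_0 .
\end{equation}

\smallskip
\emph{The correction.} By Hilbert's syzygy theorem, the syzygies of the family $(z^{\bar g})_{g\in G}$ form a free graded module over $\C[z_1,z_2]$. Hence $Y$ has a basis $y^1,\dots,y^m$, with associated degrees $\gamma^1,\dots,\gamma^m\in\N^2$, with the following property. For each $\beta\in\N^2$, the $y^j$ with $\gamma^j\leq\beta$ span the space of elements of $Y$ that involve only $g$ with $\bar g\leq\beta$. In particular, $Y_0$ is spanned by the $y^j$ for which $\gamma^j$ has a zero coordinate. Write
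\[
y'_\alpha-y_\alpha=\sum_j\lambda^j_\alpha\,y^j .
\]
Then $\lambda^j_\alpha=0$ unless $\alpha\geq(\gamma^j,b_3+1,\dots,b_n+1)$. If $\gamma^j\succ0$, then $\sum_\alpha\lambda^j_\alpha=0$ by \eqref{diffy}.

For each $j$ with $\gamma^j\succ0$, let $p=(\gamma^j,b_3,\dots,b_n)$. By exactness there is $v\in V_2$ of degree $\leq p$ with $\delta v=\eps_\sigma y^j$. Lemma~\ref{move} adds $\lambda^j_\alpha L(y^j)$ to $(w_{\sigma,\alpha},w_{\sigma',\alpha})$ on $X$, and it changes no other weights. Since $L(Y_0)=0$, the total change is $L(y'_\alpha)-L(y_\alpha)$, as required. \qed

\subsection{Proof of Theorem~\ref{minimal}(a) and (b)}

Throughout, \eqref{res} is the minimal resolution.

\begin{proof}[Proof of the first statement in \textup{(a)}]
We may assume that $\sigma=\id$. By (W3) it is enough to rule out that $w_{\sigma,\alpha}(x)\neq0$ for some $x\in S_{\sigma,\alpha'}$ with $\alpha'\neq\alpha$. Suppose that this happens. By (W1) and Lemma~\ref{greedy}, the column through $x$ in direction $1$ lies below both $\alpha$ and $\alpha'$. Let $k$ be the first index with $\alpha_k\neq\alpha'_k$. Then $\alpha_k<\alpha'_k$, by the definition of $S_{\sigma,\alpha'}$.

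By \eqref{truncate}, the element $Q_{k+1}\delta\cdots Q_n\delta e_\alpha\in V_k$ is non-zero. So $E_k$ has a basis element $e$ with $|e|\leq\alpha$ and $|e|_j<x_j\leq\alpha'_j$ for $j>k$. It follows that $|e|\leq\alpha\wedge\alpha'$ and that $|e|_j<\alpha'_j$ for all $j\geq k$.

There are at least $k$ inner corners $a\leq|e|$. Each of them agrees with $\alpha'$ in some coordinate $j$, and necessarily $j<k$. Hence two of them lie in the same hyperplane $\{x_j=\alpha_j=\alpha'_j\}$. This is impossible if $M$ is almost generic.
\end{proof}

\begin{proof}[Proof of the converse in \textup{(a)}]
For $n\leq2$ there is nothing to prove. Let $n=3$, and assume that $M$ is not almost generic. We show that some entry of some $d_\sigma\varphi$ depends on the bases.

We may assume that the definition is violated by a column in direction $1$ lying below $\alpha$ and $\alpha'$, where
\[
\alpha_1=\alpha'_1=m,\qquad\alpha_2>\alpha'_2,\qquad\alpha_3<\alpha'_3 .
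\]
Let $\gamma=\alpha\wedge\alpha'$. The inner corners in the plane $\{x_1=m\}$ are totally ordered by their second coordinate, and their third coordinate decreases along this order. Those that are $\leq\gamma$ form an interval with at least two elements. Since the column ends at height $m$, one of them, $g$, satisfies $g_2<\gamma_2$ and $g_3<\gamma_3$. Let $g'$ be a neighbor of $g$ in the interval. After interchanging $z_2$ with $z_3$ and $\alpha$ with $\alpha'$ if necessary, we have $g'_2>g_2$ and $g'_3<g_3$.

An inner corner $a\leq g\vee g'$ satisfies $a_2<\alpha_2$ and $a_3<\alpha_3$. So $a_1=m$, and $a$ is $g$ or $g'$. Hence $V_2$ has a basis element $v$ of degree $g\vee g'$, which we scale so that $\delta v=g-g'$.

Apply Lemma~\ref{cobound} with $\lambda_\alpha=1$, $\lambda_{\alpha'}=-1$ and the other $\lambda$'s zero. It shows that $\delta e_\alpha$ involves a basis element $f$ with $|f|\geq\gamma$, say with coefficient $c\neq0$. Then $|f|_3=\alpha_3>|v|_3$ and $|v|\leq|f|$. Replace $f$ by $f-v$. For $x\leq\alpha$ this changes $Q_3\delta e_\alpha$ by $cQ_3v$. By \eqref{truncate}, $w_{\id,\alpha}$ changes by $\pm c$ times the characteristic function of
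\[
]0,m]\,\times\,]g_2,g'_2]\,\times\,]g_3,\alpha_3],
\]
and so its integral changes.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Let $\sigma=\id$ and write $\bar\alpha=(\alpha_1,\alpha_2)$. For an outer corner $\alpha$, let $\ell_\alpha$ be the smallest integer $\ell\geq0$ such that neither $(\bar\alpha,\ell+1)+\1_1$ nor $(\bar\alpha,\ell+1)+\1_2$ lies in $S$. Then $\ell_\alpha<\alpha_3$. We will find a basis of $V_2$ such that, for each $\alpha$,
\begin{equation}\label{adapted}
\delta e_\alpha\ \text{ involves only basis elements $f$ with }\ |f|_3\geq\ell_\alpha .
\end{equation}

This is sufficient. Indeed, if $w_{\sigma,\alpha}(x)\neq0$, then $x_3>\ell_\alpha$ by \eqref{truncate} and \eqref{adapted}, and $T_1x=(\alpha_1,x_2,x_3)\leq\alpha$ by (W1). It follows that $T_2T_1x=(\bar\alpha,x_3)$ and $T_3T_2T_1x=\alpha$. Thus $x\in S_{\sigma,\alpha}$, and (W3) applies.

Assume that $\ell=\ell_\alpha>0$. We claim that, in any homogeneous basis, $\delta e_\alpha$ involves an element $f_\alpha$ of degree $(\bar\alpha,\ell)$. Choose $i\in\{1,2\}$ with $(\bar\alpha,\ell)+\1_i\in S$, and let $\tau$ be the permutation with $\tau(1)=i$ and $\tau(3)=3$. Then $w_{\tau,\alpha}(\bar\alpha,\ell)=0$ by (W1), while $w_{\tau,\alpha}(\bar\alpha,\ell+1)=1$ by (W2). So some chain $e_0,e_1,e_2,e_\alpha$ with non-zero coefficient in \eqref{weight} has a cuboid that contains exactly one of these two points. The third side of this cuboid is $]\,|e_2|_3,\alpha_3]$, so $|e_2|_3=\ell$. Its first two sides force $|e_2|_j\geq\alpha_j$ for $j=1,2$. Since $|e_2|\leq\alpha$, the claim follows.

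Now replace $f_\alpha$ by the sum of the $f_\alpha$-term of $\delta e_\alpha$ and all terms of $\delta e_\alpha$ with $|f|_3<\ell$. This is a homogeneous change of basis, after which \eqref{adapted} holds for $\alpha$. It affects the expansion of $\delta e_\beta$ only if $\bar\beta\geq\bar\alpha$. Distinct outer corners have distinct projections $\bar\alpha$. So if we treat them in order of increasing $\alpha_1+\alpha_2$, no step undoes an earlier one.
\end{proof}

\section{Examples}\label{sec:ex}

The three examples below prove Theorem~\ref{minimal}(c). In each of them we only need the part of the minimal resolution in degrees $\leq b$ for a suitable $b$, and this part is cellular. Recall from \cite{BaS} that a labeled cell complex gives a resolution if, for each monomial, the subcomplex of faces whose labels divide it is empty or acyclic. We write $[m,m']$ for an edge with $\delta[m,m']=m'-m$. Rescaling basis elements does not change the projections $Q_i$.

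\begin{ex}\label{ex3}
Let $n=3$ and
\[
M=(z_1^2,\ z_1z_2,\ z_1z_3,\ z_2^4,\ z_2^3z_3^2,\ z_2^2z_3^3,\ z_3^4).
\]
The outer corners are $(2,1,1)$, $\alpha=(1,4,2)$, $(1,3,3)$ and $(1,2,4)$. Let $\sigma'$ be the transposition of $2$ and $3$. Then $\Vol(S_{\id,\alpha})=7$ and $\Vol(S_{\sigma',\alpha})=2$.

The generators dividing $z^\alpha$ are $m_1=z_2^4$, $m_2=z_1z_2$, $m_3=z_2^3z_3^2$ and $m_4=z_1z_3$. Since $m_2$ divides $\lcm(m_1,m_4)$ and $\lcm(m_3,m_4)$, their minimal resolution is given by the triangle $m_1m_2m_3$ together with the edge $[m_2,m_4]$. The edges $[m_1,m_2]$, $[m_2,m_3]$, $[m_3,m_1]$, $[m_2,m_4]$ have degrees
\[
(1,4,0),\quad(1,3,2),\quad(0,4,2),\quad(1,1,1).
\]
Up to scaling, the only freedom in the choice of bases is therefore to replace $[m_2,m_3]$ by $f=[m_2,m_3]-s[m_2,m_4]$ with $s\in\C$. Then $\delta e_\alpha$ is a multiple of
\[
[m_1,m_2]+s[m_2,m_4]+f+[m_3,m_1].
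\]
From \eqref{truncate} and (W2) we get, on $]0,\alpha]$,
\[
w_{\id,\alpha}=\chi_{\{x_2>1\}}+s\,\chi_{\{x_2\leq1,\ x_3>1\}},\qquad
w_{\sigma',\alpha}=\chi_{\{x_2>3\}}+s\,\chi_{\{1<x_2\leq3,\ x_3\leq1\}} .
\]
The integrals are $6+s$ and $2+2s$. So \eqref{vol} requires $s=1$ for the identity and $s=0$ for $\sigma'$.

Let us check that the hull resolution is minimal and has $s=0$. The hull complex consists of the bounded faces of the convex hull of the points $(t^{a_1},t^{a_2},t^{a_3})$, $z^a\in M$, for $t\gg0$. By an affine change of coordinates we may replace $t^k$ by $[k]=(t^k-1)/(t-1)$. The bounded facets then correspond to the vertices of the polyhedron of all $\nu\in\R^3$ such that $\sum_i[a_i]\nu_i\geq1$ for each inner corner $a$. This polyhedron is the epigraph
\[
\nu_1\geq\max\big(1/[2],\,1-\nu_2,\,1-\nu_3\big)
\]
over the unbounded polygon
\[
[4]\nu_2\geq1,\quad[3]\nu_2+[2]\nu_3\geq1,\quad[2]\nu_2+[3]\nu_3\geq1,\quad[4]\nu_3\geq1 .
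\]
For large $t$ the polygon has three vertices, all close to the origin, and the middle one lies on the diagonal. Let $c=1-1/[2]$. The maximum fails to be locally affine along the diagonal from the middle vertex to $(c,c)$, and along the two rays from $(c,c)$ in the positive coordinate directions. So the epigraph has four vertices, and the facets of the hull complex are
\begin{gather*}
\{z_2^4,\ z_2^3z_3^2,\ z_1z_2\},\qquad\{z_2^3z_3^2,\ z_2^2z_3^3,\ z_1z_2,\ z_1z_3\},\\
\{z_2^2z_3^3,\ z_3^4,\ z_1z_3\},\qquad\{z_1^2,\ z_1z_2,\ z_1z_3\}.
\end{gather*}
Thus $E_1$ and $E_3$ have minimal rank, and hence so has $E_2$. The facet with label $z^\alpha$ is the triangle $m_1m_2m_3$, so $s=0$. The coefficient in $(d_{\id}\varphi)_\alpha$ is therefore $6$, whereas the volume is $7$.
\end{ex}

\begin{ex}\label{ex4}
Let $n=4$, $\sigma=\id$ and
\[
M=(z_1^2,\ z_2^2,\ z_3^3,\ z_4^2,\ z_1z_2,\ z_2z_3^2,\ z_1z_3z_4).
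\]
The outer corners, in decreasing order, are $(2,1,3,1)$, $(2,1,1,2)$, $\alpha=(1,2,2,2)$ and $(1,1,3,2)$. Thus
\begin{equation}\label{Lshape}
S_{\sigma,\alpha}=\{x\in\,]0,\alpha]\mid x_2>1\}\cup\{x\in\,]0,\alpha]\mid x_3>1,\ x_4>1\},
\end{equation}
which has volume $5$.

For $x\leq\alpha$, the element $Q_4\delta e_\alpha\in V_3$ has degree $\leq(1,2,2,1)$. In these degrees the minimal resolution is given by the triangle $\Delta$ with vertices $z_2^2$, $z_1z_2$, $z_2z_3^2$, together with the edge $[z_1z_2,z_1z_3z_4]$. The four edges have the pairwise incomparable degrees
\[
(1,2,0,0),\quad(0,2,2,0),\quad(1,1,2,0),\quad(1,1,1,1),
\]
so the bases are unique up to scaling in this range.

Now $Q_4\delta e_\alpha$ is a multiple of $\Delta$, with a factor that depends only on $x_4$, and $Q_3\delta\Delta=\pm[z_2^2,z_1z_2]$. Hence $w_{\sigma,\alpha}=c(x_4)\chi_{\{x_2>1\}}$ on $]0,\alpha]$. By (W2) at $(1,2,2,x_4)$ we have $c(x_4)=1$. So the coefficient in $(d_\sigma\varphi)_\alpha$ is $4$, not $5$, in all homogeneous bases.
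\end{ex}

\begin{ex}\label{ex5}
Let $n=5$, $\sigma=\id$ and $q\geq1$. Let $M$ be generated by $z_1^2$, $z_2^{q+2}$, $z_3^3$, $z_4^2$, $z_5^2$ and
\[
m_1=z_2^{q+1}z_3z_5,\quad m_2=z_1z_5,\quad m_3=z_1z_2^qz_4,\quad m_4=z_2^qz_3^2z_4 .
\]
Then $\alpha=(1,q+1,2,2,2)$ is an outer corner. For $x\leq\alpha$, the element $u=Q_4\delta Q_5\delta e_\alpha$ has degree $\leq\beta=(1,q+1,2,1,1)$.

The generators dividing $z^\beta$ are $m_1,\dots,m_4$. Since $m_2$ divides $\lcm(m_1,m_3)$ and $m_3$ divides $\lcm(m_2,m_4)$, their minimal resolution is given by the quadrilateral $m_1m_2m_3m_4$, which has degree $\beta$. Its edges, in cyclic order starting with $[m_1,m_2]$, have degrees
\[
(1,q+1,1,0,1),\quad(1,q,0,1,1),\quad(1,q,2,1,0),\quad(0,q+1,2,1,1).
\]
These are pairwise incomparable, so again the bases are unique up to scaling in this range.

It follows that $u=0$ unless $x_4,x_5>1$, and that $u$ is then a fixed multiple of the quadrilateral. Applied to the quadrilateral, $\delta Q_3\delta$ gives $m_3-m_1$ if $x_3>1$, and $m_3-m_2$ if $x_3\leq1$. By \eqref{truncate} and (W2), on $]0,\alpha]$,
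\[
w_{\sigma,\alpha}=\chi_{\{x_4>1,\ x_5>1\}}\big(\chi_{\{x_2>q,\ x_3>1\}}-\chi_{\{x_2\leq q,\ x_3\leq1\}}\big).
\]
Thus $(d_\sigma\varphi)_\alpha=(1-q)\,z^{\alpha-\1}dz$ in all homogeneous bases. For $q\geq2$ the coefficient is negative.
\end{ex}

To obtain examples in more variables, add the new variables to $M$ as generators, place them last, and extend $\alpha$ by ones. The projections belonging to the new variables keep only basis elements of degree zero in these variables, so the computations are unchanged.

\section{General resolutions and ideals}\label{sec:general}

In Theorem~\ref{main} the modules $E_0$ and $E_n$, and $E_1$ if $n\neq3$, have the same rank as in the minimal resolution. For the pointwise formula, none of the other modules can be added to this list.

\begin{prop}
For $2\leq k\leq n-1$ there is an Artinian monomial ideal such that, in every tight resolution satisfying \eqref{pointwise} for all $\sigma$ and $\alpha$, the rank of $E_k$ exceeds the $k$th Betti number.
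\end{prop}

\begin{proof}
Each monomial resolution is isomorphic to the direct sum of the minimal one and trivial complexes. Suppose that $E_k$ has minimal rank, so that no trivial summand involves $E_k$.

For $k=2$, take the ideal in Example~\ref{ex3} and add $z_4,\dots,z_n$ as generators. Then $E_0,E_1,E_2$ and the maps between them are those of the minimal resolution. Let $\alpha=(1,4,2,1,\dots,1)$. The cycle $\delta Q_4\delta\cdots Q_n\delta e_\alpha\in V_2$ has degree $\leq(1,4,2,0,\dots,0)$ and does not depend on $x\in\,]0,\alpha]$. It is thus a multiple of the boundary of the triangle, and the computation in Example~\ref{ex3} gives a contradiction.

For $k\geq3$, take the ideal in Example~\ref{ex4} in the variables $z_{k-2},\dots,z_{k+1}$, and add all other variables as generators. Let $\alpha$ be the corner in that example, extended by ones. For $x\leq\alpha$, the element $Q_{k+1}\delta\cdots Q_n\delta e_\alpha\in V_k$ has degree at most
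\[
(\underbrace{1,\dots,1}_{k-3},1,2,2,1,0,\dots,0).
\]
In these degrees the minimal resolution is the tensor product of a Koszul complex on $k-3$ variables and the cellular complex in Example~\ref{ex4}. Its $k$th module has rank one. By \eqref{truncate}, $w_{\id,\alpha}$ is therefore a function of $x_1,\dots,x_k$ times a function of $x_{k+1},\dots,x_n$. The characteristic function of \eqref{Lshape} is not of this form.
\end{proof}

At the other extreme, we can say exactly when the choice of resolution does not matter.

\begin{prop}
Let $n\geq3$. Then \eqref{vol} holds for all tight resolutions of $A/M$, and all $\sigma$ and $\alpha$, if and only if no column lies below two outer corners. In particular, this is the case if $M$ is cogeneric.
\end{prop}

\begin{proof}
If no column lies below two outer corners, then (W1) and (W3) give \eqref{pointwise}. Conversely, suppose that a column in direction $\sigma(1)$ lies below distinct outer corners $\alpha$ and $\alpha'$. Let $B$ be the union of the unit cubes that meet it. Adding $\chi_B$ to $\chi_{S_{\sigma,\alpha}}$ and subtracting it from $\chi_{S_{\sigma,\alpha'}}$ preserves (i)--(iii). By Theorem~\ref{general}, the resulting functions are the weights of a tight resolution, and this resolution violates \eqref{vol}. The last statement follows from Lemma~\ref{generic}.
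\end{proof}

\begin{remark}
In Section~\ref{sec:compute} the length of the resolution was used only through \eqref{support}. For a longer resolution, such as the Taylor resolution, choose $\psi$ to factor through the minimal resolution. Then each basis element occurring in $r$ has degree $\leq\alpha$ for some outer corner $\alpha$, so \eqref{support} still holds. Thus \eqref{integral} and (i)--(iii) are valid for monomial resolutions of any length.
\end{remark}

\begin{remark}
Theorem~\ref{main} also applies to ideals that are not Artinian. Let $M$ be any proper monomial ideal, and let $N$ exceed all exponents of its minimal generators. Apply the theorem to $M+(z_1^N,\dots,z_n^N)$, and keep the basis elements of degree $\leq(N-1)\1$. They span a resolution of $A/M$ of length at most $n$, whose $n$th module has one basis element for each maximal point $\alpha$ of the staircase of $M$. This resolution satisfies \eqref{vol}, where $S_{\sigma,\alpha}$ now denotes the set of $x$ for which $T_{\sigma(n)}\cdots T_{\sigma(1)}x$ is defined and equal to $\alpha$.
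\end{remark}

For $n\geq4$, Theorem~\ref{general} computes $d_\sigma\varphi$ for any given minimal resolution, but we do not have a criterion in terms of the staircase alone that is both necessary and sufficient for the result to agree with \eqref{vol}.

\end{document}
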